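\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{abstract}
We prove that a compact Sasakian manifold of dimension $2n+1$ whose pseudohermitian Ricci curvature is at least $k_0>0$ embeds in $\C^{n+1}$ and is contactomorphic to the standard sphere, provided the mean of the first $2n$ positive eigenvalues of the sub-Laplacian is less than $k_0$. The constant and the number of eigenvalues are optimal in every dimension. We also classify the remaining manifolds on the threshold: they are the Sasaki--Einstein links of the singularities $xy=G(z_1,\dots,z_n)$.
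\end{abstract}

\title[A sharp eigenvalue sphere theorem]{A sharp sphere theorem for the first eigenvalues of the sub-Laplacian on a Sasakian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M,h)$ be a compact Riemannian manifold of dimension $m$ with Ricci curvature at least $m-1$, and let $\mu_1\le\mu_2\le\cdots$ be the positive eigenvalues of its Laplacian. Lichnerowicz \cite{Li} proved that $\mu_1\ge m$, and Obata \cite{Ob} that equality occurs only on the round sphere. One then asks what happens when the eigenvalues are merely close to $m$. Examples of Anderson \cite{An} show that $\mu_1$ alone does not determine the topology. Petersen \cite{Pe}, relying on the theory of Cheeger and Colding, showed that $M$ is diffeomorphic to a sphere if $\mu_{m+1}<m+\varepsilon(m)$, and Aubry \cite{Au} replaced $\mu_{m+1}$ by $\mu_m$. The best value of $\varepsilon(m)$ is not known. A K\"ahler analogue, again with an unspecified constant, is due to Chu, Wang and Zhang \cite{CWZ}.

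On a compact strictly pseudoconvex pseudohermitian manifold $(M,\theta)$ of dimension $2n+1$, with pseudohermitian Ricci tensor $Ric$ and torsion $A$, the corresponding hypothesis is
\begin{equation}\label{lich}
Ric(X,X)+4A(X,JX)\ge k_0\,g(X,X),\qquad X\in H=\operatorname{Ker}\theta ,\quad k_0>0 .
\end{equation}
Let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of the sub-Laplacian. The bound $\lambda_1\ge\frac n{n+1}k_0$ was obtained by Greenleaf \cite{Gr} for $n\ge3$, by Li and Luk \cite{LL} for $n=2$, and by Chiu \cite{Chi} for $n=1$ when the Paneitz operator is non-negative. Equality characterizes the standard sphere. This was shown by Chang and Chiu \cite{CC1,CC2} in the Sasakian case $A=0$, by Ivanov and Vassilev \cite{IV1} when $A$ is divergence-free, and in \cite{LW,IV2} without a condition on $A$; see the survey \cite{IV3}.

These rigidity results concern the single value $\frac n{n+1}k_0$. Here we pass from rigidity to pinching in the Sasakian case, and we find the optimal constant.

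We call a Sasakian manifold a \emph{weighted sphere} if its cone is biholomorphic to $\C^{n+1}\setminus\{0\}$ by a map taking the Reeb flow to a flow $(e^{iw_0t}z_0,\dots,e^{iw_nt}z_n)$ with $w_j>0$. A weighted sphere is a strictly pseudoconvex hypersurface of $\C^{n+1}$. It is contactomorphic, and so diffeomorphic, to the standard sphere (Lemma~\ref{l:contact}). Our main result is the following.

\begin{thrm}\label{main1}
Let $(M,\theta)$ be a compact Sasakian manifold of dimension $2n+1\ge3$ with $Ric\ge k_0\,g$, $k_0>0$. If
\begin{equation}\label{pinch}
\frac{\lambda_1+\dots+\lambda_{2n}}{2n}<k_0,
\end{equation}
then $M$ is a weighted sphere. In particular, $M$ is contactomorphic to the standard sphere $S^{2n+1}$. The same conclusion holds if $\lambda_{2n-1}<k_0$.
\end{thrm}

Thus the whole interval $[\frac n{n+1}k_0,\,k_0)$ is an admissible pinching range. Our second result is an Obata type theorem at its other end.

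\begin{thrm}\label{main2}
Let $(M,\theta)$ be a compact Sasakian manifold of dimension $2n+1\ge 3$ with $Ric\ge k_0\,g$, $k_0>0$, which is not a weighted sphere. Then $\lambda_1+\dots+\lambda_{2n}=2nk_0$ if and only if both of the following hold:
\begin{itemize}
\item[a)] $Ric=k_0\,g$;
\item[b)] the cone over $M$ is biholomorphic to $\{xy=G(z_1,\dots,z_n)\}\setminus\{0\}\subset\C^{n+2}$, where $G$ is a polynomial, the origin is an isolated singularity, and the Reeb flow acts diagonally in these coordinates.
\end{itemize}
In this case the real and imaginary parts of $z_1,\dots,z_n$ are eigenfunctions for $\lambda_1,\dots,\lambda_{2n}$.
\end{thrm}

One more eigenvalue leaves a single exception.

\begin{cor}\label{c:stiefel}
Let $(M,\theta)$ be a compact Sasakian manifold with $Ric\ge k_0\,g$, $k_0>0$, and $\lambda_{2n+1}\le k_0$. Then $M$ is a weighted sphere or, up to a constant scaling of $\theta$, the Stiefel manifold $V_2(\mathbb R^{n+2})$ with its homogeneous Sasaki--Einstein structure.
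\end{cor}

We also obtain the optimal form of the Petersen--Aubry theorem for Sasakian metrics.

\begin{cor}\label{c:riem}
Let $h$ be a Sasakian metric on a compact manifold $M^{2n+1}$, with Riemannian Ricci curvature at least $2n$. If $\mu_{2n-1}<2(n+1)+(1+\frac1n)^2$, then $M$ is a weighted sphere.
\end{cor}

The Stiefel manifold shows that the constants in Theorem~\ref{main1} and Corollary~\ref{c:riem} cannot be increased. The number of eigenvalues cannot be decreased either: for $n\ge2$ there are Sasaki--Einstein manifolds, not homeomorphic to a sphere, with $\lambda_{2n-2}/k_0$ arbitrarily close to $\frac n{n+1}$. These examples are in Section~\ref{s:ex}.

The proof starts from the known fact that the low eigenfunctions are real parts of homogeneous holomorphic functions $f_1,\dots,f_n$ on the cone, cf. \cite{GMSY,CH,HS}. We show in Section~\ref{s:indep} that their differentials are independent, by adapting the balancing argument of Bourguignon, Li and Yau \cite{BLY}. The key step is Proposition~\ref{p:key}. The Jacobian $\partial_bf_1\wedge\dots\wedge\partial_bf_n$ is an eigensection of the canonical bundle, and \eqref{pinch} is exactly the condition which places its conjugate below the spectral gap of the anticanonical bundle. This produces a holomorphic vector field with first integrals $f_1,\dots,f_n$. A Futaki type invariant shows that this field is not nilpotent, and in Section~\ref{s:cone} we use it to determine the cone.

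The inequality for a single holomorphic function is the Lichnerowicz obstruction of Gauntlett, Martelli, Sparks and Yau \cite{GMSY}. The alternative between the sphere and the quadric is modelled on the theorem of Kobayashi and Ochiai \cite{KO}, and the use of a vector field to recognize $\C^{n+1}$ on the theorems of Mori and Sumihiro \cite{MS} and Wahl \cite{Wa}. Those results concern polarized manifolds, that is, regular Reeb flows. Our Reeb flow is arbitrary, and no condition is placed on $c_1(H)$ or $\pi_1(M)$.

The vanishing of the torsion is used in an essential way, to multiply eigenfunctions. We do not know whether Theorem~\ref{main1} holds under \eqref{lich} with $A\ne0$, even for divergence-free $A$.

\begin{conv}\hfill
\begin{enumerate}
\item[a)] $M$ is connected, and eigenvalues are repeated according to their multiplicities.
\item[b)] Integrals over $M$ are taken with respect to $\theta\wedge(d\theta)^n$, normalized to have total mass one.
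\item[c)] Repeated Greek indices are summed from $1$ to $n$.
\end{enumerate}
\end{conv}

\section{Sasakian manifolds and the Tanaka-Webster connection}

This section fixes the notation and collects known facts. A general reference is \cite{BG}. The proofs of the two lemmas are recalled in the Appendix.

\subsection{The cone}
Let $2g(X,Y)=d\theta(X,JY)$ on $H$, let $\xi$ be the Reeb field and $\nabla$ the Tanaka-Webster connection, and let $\triangle\ge0$ be the sub-Laplacian. We assume $A=0$. Then the flow of $\xi$ preserves the structure, and $\nabla_\xi$ is the Lie derivative on horizontal tensors. Multiplying $\theta$ by a constant divides $k_0$ and all the $\lambda_j$ by that constant, so from now on we assume
\begin{equation}\label{ric}
Ric\ge2(n+1)\,g .
\end{equation}
This says that the Webster metric $h=g+\theta^2$ has Ricci curvature at least $2n$. The cone $C=(0,\infty)\times M$ with the metric $dr^2+r^2h$ is K\"ahler. Its Ricci tensor is $Ric-2(n+1)g$ extended by zero, hence non-negative. We identify $M$ with $\{r=1\}$.

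The field $E=\frac12(r\partial_r-i\xi)$ is holomorphic. A holomorphic tensor field $\tau$ on $C$ is \emph{homogeneous of charge} $c\in\mathbb R$ if $\mathcal L_E\tau=c\tau$. If $\tau$ is a $k$-form, then $r^{k-c}|\tau|$ is independent of $r$. Let $\cA_q$ be the space of holomorphic functions of charge $q$. Restriction to $M$ identifies it with the space of CR functions satisfying $\xi f=iqf$. We shall use the following result.

\begin{thrm}[\cite{OV,vC}, see also \cite{DS}]\label{t:affine}
The graded ring $\cA=\bigoplus_q\cA_q$ is a finitely generated normal domain. Homogeneous generators map $C$ biholomorphically onto the complement of the vertex in the affine variety $X=\operatorname{Spec}\cA$.
\end{thrm}

In particular, $M$ is a weighted sphere if and only if $\cA$ is a polynomial ring in $n+1$ homogeneous generators, that is, if and only if $X$ is smooth at the vertex.

\subsection{The Ricci identities}
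Let $Z_\alpha$ be a local unitary frame of $H^{1,0}$ with dual coframe $\theta^\alpha$. We write $\nabla',\nabla''$ for the $(1,0)$ and $(0,1)$ parts of the horizontal covariant derivative, $\partial_bf=(\nabla_\alpha f)\theta^\alpha$, and $\Box=-\nabla_\alpha\nabla_{\bar\alpha}$. Put $R_{\alpha\bar\beta}=Ric(Z_\alpha,\bar Z_\beta)$ and $\varrho=R_{\alpha\bar\alpha}$. By \eqref{ric} we have $\varrho\ge2n(n+1)$, with equality only at points where $Ric=2(n+1)g$.

Let $K=\Lambda^n(H^{1,0})^*$. A section $u$ of $K^m$ has \emph{charge} $c$ if $\nabla_\xi u=icu$, and is \emph{holomorphic} if $\nabla''u=0$. For a section of charge $c$ the Ricci identities read
\begin{equation}\label{ricci}
[\nabla_\alpha,\nabla_\beta]u=[\nabla_{\bar\alpha},\nabla_{\bar\beta}]u=0,\qquad [\nabla_\alpha,\nabla_{\bar\beta}]u=\Theta_{\alpha\bar\beta}\,u,\qquad \Theta_{\alpha\bar\beta}=2c\,\delta_{\alpha\beta}-mR_{\alpha\bar\beta}.
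\end{equation}

\begin{lemma}\label{l:boch}
Let $u$ be a section of $K^m$ of charge $c$. Then
\begin{equation}\label{boch}
\int_M|\nabla'u|^2=\int_M|\nabla''u|^2+\int_M(2nc-m\varrho)|u|^2 .
\end{equation}
Suppose $\Theta_{\alpha\bar\beta}+R_{\alpha\bar\beta}\ge\kappa\,\delta_{\alpha\beta}$ for a constant $\kappa>0$, and $u$ is $L^2$-orthogonal to the holomorphic sections of charge $c$. Then $\int_M|\nabla''u|^2\ge\kappa\int_M|u|^2$.
\end{lemma}

In local holomorphic coordinates $(w,z^1,\dots,z^n)$ on $C$ with $E=\partial_w$, the form $\partial_bz^1\wedge\dots\wedge\partial_bz^n$ is a holomorphic frame of $K$ of charge zero. Hence contraction with $E$ identifies the holomorphic $(n+1)$-forms of charge $c$ on $C$ with the holomorphic sections of $K$ of charge $c$. Dually, a holomorphic section $s$ of $K^{-1}$ of charge $-c$ corresponds to a holomorphic $(n+1)$-vector field $\Sigma$ on $C$ of charge $-c$, with $\Sigma=E\wedge s$ along $M$.

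\subsection{The bottom of the spectrum}
Since $\xi$ commutes with $\triangle$, every complexified eigenspace is spanned by functions with a charge.

\begin{lemma}\label{l:low}
a) If $f\in\cA_q$, then $\triangle f=2nqf$. If $f$ is not constant, then $q\ge1$, and $q=1$ occurs only on the standard Sasakian sphere.

b) Let $f$ be an eigenfunction of charge $q$ with eigenvalue $0<\lambda<4(n+1)$. Then $f$ or $\bar f$ is a CR function, $|q|\ge1$ and $\lambda=2n|q|$. In particular, $\lambda$ has multiplicity $2\dim_\C\cA_{\lambda/2n}$.
\end{lemma}

\section{The differentials of the first eigenfunctions}\label{s:indep}

Our goal here is to show that linearly independent functions of small charge have independent differentials. We begin with an estimate for forms.

\begin{lemma}\label{l:bly}
Let $\Psi_1,\dots,\Psi_N$ be linearly independent holomorphic $k$-forms on $C$ of charges $c_1,\dots,c_N$, where $|c_i-c_j|<1$ for all $i,j$. If these forms are proportional at every point, then
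\begin{equation}\label{bly}
\sum_{i=1}^N(c_i-k)\ge\frac{n+1}n\,(N-1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=\sum|\Psi_i|^2$, and $\Pi_{ij}=\rho^{-1}\langle\Psi_i,\Psi_j\rangle$ where $\rho>0$. The matrix $\Pi$ is an orthogonal projection of rank one, and $\xi\Pi_{ij}=i(c_i-c_j)\Pi_{ij}$.

We first normalize the forms. Consider the matrices $B$ of determinant one with $B_{ij}=0$ whenever $c_i\ne c_j$, and the continuous function
\[
F(B)=\int_M\log\sum_i\Big|\sum_jB_{ij}\Psi_j\Big|^2 .
\]
On the unit sphere of a finite dimensional space of holomorphic forms of one charge, $\int_M\log|\Psi|$ is bounded from below, by the $L^1_{loc}$ compactness of plurisubharmonic functions. Applying this to the longest row of $B$ gives $F(B)\ge2\log\|B\|-\mathrm{const}$, so $F$ attains its minimum. After replacing the $\Psi_i$ by the corresponding combinations, the minimum is at the identity. The first variation of $F$ shows that the block diagonal part of $\int_M\Pi$ is scalar. The other entries of $\Pi$ have non-zero charge, hence mean zero. Since $\operatorname{tr}\Pi=1$, we obtain
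\begin{equation}\label{bal}
\int_M\Pi_{ij}=\frac1N\,\delta_{ij}.
\end{equation}

Let $\Delta_C=\operatorname{div}\operatorname{grad}$ be the Laplacian of the cone. Near a point where, say, $\Psi_1\ne0$, write $\Psi_i=a_i\Psi_1$ with holomorphic $a_i$. Then $\log\rho=\log|a|^2+\log|\Psi_1|^2$ and $\Pi_{ij}=a_i\bar a_j/|a|^2$. The function $\log|\Psi_1|^2$ is subharmonic by Bochner's formula, since $C$ has non-negative Ricci curvature. The usual formula for the energy density of a holomorphic map to projective space is $\Delta_C\log|a|^2=|d\Pi|^2$. Therefore
\begin{equation}\label{sub}
\Delta_C\log\rho\ge|d\Pi|^2\qquad\text{on }\{\rho>0\}.
\end{equation}

We now restrict to $M$. Put $b_i=c_i-k$, $b=\sum b_i\Pi_{ii}$ and $V=\sum(b_i-b)^2\Pi_{ii}$. Homogeneity and $|\Pi_{ij}|^2=\Pi_{ii}\Pi_{jj}$ give
\[
r\partial_r\log\rho=2b,\qquad (r\partial_r)^2\log\rho=4V,\qquad \xi\rho=0,\qquad |r\partial_r\Pi|^2=|\xi\Pi|^2=2V .
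\]
Along $M$ we have $\Delta_C=(r\partial_r)^2+2n\,r\partial_r+\xi^2-\triangle$. Hence the terms with $V$ cancel in \eqref{sub}, which becomes
\[
-\triangle\log\rho\ge|\nabla\Pi|^2-4nb,
\]
where $\nabla\Pi$ is the horizontal gradient. For $\varepsilon>0$ we have $-\triangle\log(\rho+\varepsilon)\ge-\frac\rho{\rho+\varepsilon}\triangle\log\rho$ on the set $\{\rho>0\}$, which has full measure. The left side has integral zero. Letting $\varepsilon\to0$ and using \eqref{bal}, we find
\begin{equation}\label{up}
\int_M|\nabla\Pi|^2\le4n\int_Mb=\frac{4n}N\sum_ib_i .
\end{equation}

The functions $\Pi_{ij}$ are bounded, and smooth off a closed set of Hausdorff codimension at least two. By \eqref{up} they belong to $W^{1,2}(M)$. Their charges lie in $(-1,1)$, so by Lemma~\ref{l:low} b) they are orthogonal to all eigenfunctions with eigenvalue in $(0,4(n+1))$. With \eqref{bal} this gives
\[
\int_M|\nabla\Pi|^2\ge4(n+1)\int_M\Big|\Pi-\frac1NI\Big|^2=4(n+1)\,\frac{N-1}N .
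\]
A comparison with \eqref{up} proves \eqref{bly}.
\end{proof}

\begin{prop}\label{p:indep}
Suppose $M$ is not the standard Sasakian sphere. Let $f_i\in\cA_{q_i}$, $i=1,\dots,n$, be non-constant and linearly independent, with $q_1+\dots+q_n\le n+1$. Then $df_1\wedge\dots\wedge df_n\not\equiv0$ on $C$.
\end{prop}

\begin{proof}
Suppose not. Among the graded subspaces of the span of the $f_i$ with a basis whose differentials have zero wedge product, let $U$ have the least dimension $N$. Clearly $N\ge2$. Let $\phi_1,\dots,\phi_N$ be a homogeneous basis of $U$, with charges $p_j$. By Lemma~\ref{l:low} a) and the hypothesis,
\begin{equation}\label{pj}
p_j>1,\qquad \sum_j(p_j-1)\le1 .
\end{equation}
Let $\Psi_i$ be the wedge product of the $d\phi_j$ with $j\ne i$. It is an $(N-1)$-form of charge $c_i=\sum_jp_j-p_i$, and $|c_i-c_j|<1$ by \eqref{pj}.

The $\Psi_i$ are proportional at every point, because the $d\phi_j$ span a space of dimension at most $N-1$. They are also linearly independent. Indeed, a non-trivial combination of the $\Psi_i$ of one charge is the wedge product of the differentials of a basis of a graded hyperplane of $U$, and this is non-zero by the minimality of $N$.

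Since $\sum_i(c_i-N+1)=(N-1)\sum_j(p_j-1)$, Lemma~\ref{l:bly} gives $\sum_j(p_j-1)\ge\frac{n+1}n$. This contradicts \eqref{pj}.
\end{proof}

\section{The Jacobian of the first eigenfunctions}

In this section and the next, $f_i\in\cA_{q_i}$, $i=1,\dots,n$, are functions such that
\begin{equation}\label{Phi}
\Phi=df_1\wedge\dots\wedge df_n\not\equiv0,\qquad\text{and we put}\qquad c=q_1+\dots+q_n .
\end{equation}
The restriction of $\Phi$ to $H^{1,0}$ along $M$ is the section $u=\partial_bf_1\wedge\dots\wedge\partial_bf_n$ of $K$, which has charge $c$.

\begin{lemma}\label{l:jac}
The section $u$ is non-zero on a dense set and satisfies $\Box u=2c\,u$.
\end{lemma}

\begin{proof}
By \eqref{ricci} we have $\nabla_{\bar\beta}\partial_bf_i=-2q_if_i\,\theta^\beta$. Hence
\[
\nabla_{\bar\beta}u=-2\,\theta^\beta\wedge\sigma,\qquad \sigma=\sum_i(-1)^{i-1}q_if_i\;\partial_bf_1\wedge\dots\wedge\widehat{\partial_bf_i}\wedge\dots\wedge\partial_bf_n .
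\]
Since $\theta^\beta\wedge\nabla_\beta\partial_bf_i=0$, it follows that $\Box u=2\,\theta^\beta\wedge\nabla_\beta\sigma=2c\,u$.

If $u$ vanishes on an open subset of $M$, then so does the $(n-1)$-form $\sigma$, which is the restriction of $E\lrcorner\,\Phi$. Then $\Phi$ vanishes on an open subset of $C$, contrary to \eqref{Phi}.
\end{proof}

We come to the step which produces the sharp constant.

\begin{prop}\label{p:key}
Suppose $c\le n+1$. Then at least one of the following holds:
\begin{itemize}
\item[a)] $c=n+1$ and $Ric=2(n+1)g$;
\item[b)] there is a holomorphic section $s$ of $K^{-1}$ of charge $-c$ with $\int_Ms(u)\ne0$.
\end{itemize}
Every section $s$ as in b) has a zero.
\end{prop}

\begin{proof}
Lemma~\ref{l:jac} gives $\int_M|\nabla''u|^2=2c\int_M|u|^2$. By \eqref{boch} with $m=1$,
\begin{equation}\label{upper}
\int_M|\nabla'u|^2=\int_M\big(2(n+1)c-\varrho\big)|u|^2\le2(n+1)(c-n)\int_M|u|^2 .
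\end{equation}
The section $v=\langle\,\cdot\,,u\rangle$ of $K^{-1}$ has charge $-c$, and $|v|=|u|$, $|\nabla''v|=|\nabla'u|$. For sections of $K^{-1}$ of this charge,
\[
\Theta_{\alpha\bar\beta}+R_{\alpha\bar\beta}=2R_{\alpha\bar\beta}-2c\,\delta_{\alpha\beta}\ge\big(4(n+1)-2c\big)\delta_{\alpha\beta}.
\]
If b) fails, then $v$ is orthogonal to the holomorphic sections of charge $-c$, and Lemma~\ref{l:boch} yields
\begin{equation}\label{lower}
\int_M|\nabla'u|^2\ge\big(4(n+1)-2c\big)\int_M|u|^2 .
\end{equation}
Inequalities \eqref{upper} and \eqref{lower} give $(n+2)c\ge(n+1)(n+2)$. So $c=n+1$ and equality holds in \eqref{upper}. Thus $\varrho=2n(n+1)$ on the dense set where $u\ne0$, which proves a).

Finally, let $s$ be a holomorphic section of $K^{-1}$ of charge $-c$ without zeros. Then $s^{-1}$ is a holomorphic section of $K$ of charge $c$. Since $2nc-\varrho\le0$, formula \eqref{boch} gives $\nabla's^{-1}=0$, so $\nabla's=0$. Therefore
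\[
2c\int_Ms(u)=\int_Ms(\Box u)=\int_M(\nabla_\alpha s)(\nabla_{\bar\alpha}u)=0 .\qedhere
\]
\end{proof}

\section{The cone of a Jacobian vector field}\label{s:cone}

Let $\Sigma$ be a holomorphic $(n+1)$-vector field on $C$ of charge $-c$. Define a holomorphic vector field $W$ by
\begin{equation}\label{W}
W\psi=\Sigma(\partial\psi\wedge\Phi).
\end{equation}
It has charge zero, so it preserves each of the finite dimensional spaces $\cA_q$. It annihilates $\C[f]=\C[f_1,\dots,f_n]$, which is a polynomial ring by \eqref{Phi}. The last step of the next proof follows the familiar description of $\C^*$-surfaces, cf. \cite{FZ}.

\begin{prop}\label{p:cone}
Suppose $W$ has a non-zero eigenvalue on some $\cA_q$. Then one of the following holds, with homogeneous $x$ and $y$:
\begin{itemize}
\item[a)] $\cA$ is the polynomial ring $\C[f_1,\dots,f_n,x]$, and $\Sigma$ has a zero on $C$;
\item[b)] $\cA=\C[f_1,\dots,f_n,x,y]/(xy-G(f))$ for a polynomial $G$, and $\Sigma$ has no zero on $C$.
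\end{itemize}
\end{prop}

\begin{proof}
Fix a homogeneous $\phi\ne0$ with $W\phi=\kappa\phi$, $\kappa\ne0$. Then $d\phi\wedge\Phi\not\equiv0$, so $\phi,f_1,\dots,f_n$ is a transcendence basis of $\cA$.

\emph{Step 1: $W$ is diagonalizable, and its eigenvalues may be taken to be integers.}
By the Leibniz rule, the decomposition into generalized eigenspaces of $W$ is a grading of $\cA$. Hence the semisimple and nilpotent parts of $W$ are derivations. The nilpotent part annihilates a transcendence basis, so it is zero.

Let $W\psi=\kappa'\psi$ with $\psi\ne0$. There is a non-trivial relation $\sum P_{ab}(f)\phi^a\psi^b=0$. Its non-zero terms are eigenvectors, so two of them have the same eigenvalue $a\kappa+b\kappa'$. This shows $\kappa'\in\mathbb Q\kappa$. As $\cA$ is finitely generated, we can multiply $\Sigma$ by a constant so that all eigenvalues are integers and $\kappa>0$.

\emph{Step 2: the zero set of $\Phi$ has codimension at least two.}
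Suppose $\Phi$ vanishes at all points of a hypersurface. Near a general point of it, with local equation $t=0$, write $\Phi=t\Phi'$ and $\phi=t^e\phi'$, where $\phi'$ has no zeros. From $d\Phi=0$ we get $dt\wedge\Phi'=-t\,d\Phi'$. Then
\[
\kappa=\Sigma\Big(\frac{d\phi}\phi\wedge\Phi\Big)=t\,\Sigma\Big(-e\,d\Phi'+\frac{d\phi'}{\phi'}\wedge\Phi'\Big),
\]
which is impossible at $t=0$.

\emph{Step 3: the kernel of $W$ is $\C[f]$ in $\cA$, and $\C(f)$ in the field of fractions.}
Let $\psi\in\cA_q$ with $q>0$ and $W\psi=0$, so that $d\psi\wedge\Phi=0$. Where $\Phi\ne0$, the function $\psi$ is locally a function of $f=(f_1,\dots,f_n)$. There we have $d\psi=\sum a_i\,df_i$ with unique holomorphic $a_i$, and $Wa_i=0$. By Step 2 the $a_i$ extend to elements of $\cA_{q-q_i}$. Since $q_i\ge1$, induction on the charge gives $a_i\in\C[f]$. Evaluating $d\psi$ on $E$ we obtain $q\psi=\sum q_if_ia_i\in\C[f]$.

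A fraction $\chi$ with $W\chi=0$ is algebraic over $\C(f)$. So $P(f)\chi$ is integral over $\C[f]$ for some polynomial $P\ne0$. It lies in $\cA$ by normality, and therefore in $\C[f]$.

\emph{Step 4: the generators.}
Call a homogeneous eigenvector of $W$ \emph{primitive} if it is not divisible in $\cA$ by a non-constant element of $\C[f]$. Each such division lowers the charge by at least one. So every homogeneous eigenvector is a primitive one times an element of $\C[f]$.

Let $x,x'$ be primitive, with eigenvalues $m,m'>0$. By Step 3, $P(f)x^{m'}=Q(f)x'^{\,m}$ with coprime polynomials $P,Q$. Suppose $P$ has an irreducible factor $p$, and let $Z$ be any component of $\{p(f)=0\}\subset C$. By Step 2, $f$ is a submersion at a general point of $Z$. Hence $p(f)$ vanishes exactly to first order along $Z$, and $Q(f)$ does not vanish on $Z$. It follows that $x'$ vanishes on each such $Z$. By normality $p(f)$ divides $x'$, a contradiction. So $P$ is constant, and likewise $Q$. Thus $x'^{\,m}$ is a constant multiple of $x^{m'}$.

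Now let $m$ be the least positive eigenvalue, and write $m'=km+l$ with $0\le l<m$. The $m$-th power of $x'/x^k$ is a constant multiple of $x^l$. So $x'/x^k$ lies in $\cA$, and its eigenvalue is $l$. Hence $l=0$, and $x'$ is a constant multiple of $x^k$. We have shown that the eigenvectors with non-negative eigenvalue span $\C[f,x]$.

If there is no negative eigenvalue, then $\cA=\C[f,x]$. In these coordinates $\Sigma$ is $mx$ times a constant $(n+1)$-vector, and a) holds.

Otherwise the same argument gives a primitive $y$ with the largest negative eigenvalue $-m_-$, such that the eigenvectors with non-positive eigenvalue span $\C[f,y]$. The eigenvalue of $xy$ lies strictly between $-m_-$ and $m$, so it is zero, and $xy=G(f)$ by Step 3. Thus $X$ is the irreducible hypersurface $xy=G(f)$. Its Poincar\'e residue form $\Omega=\frac{dx}x\wedge\Phi$ is holomorphic on $C$, and $\Sigma(\Omega)=m$. So $\Sigma$ has no zero, and b) holds.
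\end{proof}

\section{Proof of Theorem~\ref{main1}}

We first prove the result in terms of charges.

\begin{thrm}\label{t:charge}
Assume \eqref{ric}, and suppose $M$ is not a weighted sphere. Let $f_i\in\cA_{q_i}$, $i=1,\dots,n$, be non-constant and linearly independent. Then $q_1+\dots+q_n\ge n+1$. If equality holds, then $Ric=2(n+1)g$.
\end{thrm}

\begin{proof}
Suppose $c=\sum q_i\le n+1$. By Proposition~\ref{p:indep} we are in the situation \eqref{Phi}. It suffices to exclude case b) of Proposition~\ref{p:key}.

Let $s$ be a section as in that case, let $\Sigma$ be the corresponding $(n+1)$-vector field, and define $W$ by \eqref{W}. The form $\partial\log r^2$ equals $1$ on $E$ and vanishes on $H$. Hence $W(\log r^2)=s(u)$ on $M$, and
\[
\int_MW(\log r^2)\ne0 .
\]
By Lemma~\ref{l:nil}, $W$ has a non-zero eigenvalue on some $\cA_q$. The section $s$ has a zero, so case a) of Proposition~\ref{p:cone} holds. Then $M$ is a weighted sphere, a contradiction.
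\end{proof}

Now suppose $\lambda_1+\dots+\lambda_{2n}\le2nk_0=4n(n+1)$. All $\lambda_j$ are at least $2n$. If $\lambda_{2n-1}\ge4(n+1)$, then the sum is at least $2n(2n-2)+8(n+1)>4n(n+1)$. So $\lambda_{2n-1}<4(n+1)$. By Lemma~\ref{l:low} there are linearly independent non-constant $f_j\in\cA_{q_j}$ with
\begin{equation}\label{count}
\lambda_{2j-1}=\lambda_{2j}=2nq_j\quad(1\le j\le n),\qquad \lambda_1+\dots+\lambda_{2n}=4n\,(q_1+\dots+q_n).
\end{equation}
Under \eqref{pinch} we get $\sum q_j<n+1$, so $M$ is a weighted sphere by Theorem~\ref{t:charge}. If $\lambda_{2n-1}<k_0$, then $\lambda_{2n}=\lambda_{2n-1}$ by Lemma~\ref{l:low} b), and \eqref{pinch} holds. This proves Theorem~\ref{main1}.

\begin{proof}[Proof of Corollary~\ref{c:riem}]
The Laplacian of $h$ is $\triangle-\xi^2$. Put $q_*=\frac{n+1}n$. The constant in the statement equals $q_*(q_*+2n)$, which is at most $4(n+1)$. By Lemma~\ref{l:low}, the positive eigenvalues below it are the numbers $q(q+2n)$ with $q<q_*$, and they have multiplicity $2\dim\cA_q$. So there are $n$ linearly independent non-constant homogeneous functions of charge less than $q_*$, and Theorem~\ref{t:charge} applies.
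\end{proof}

\section{The case of equality}

We shall use the Sasakian form of Matsushima's theorem.

\begin{thrm}[\cite{MSY,DS}]\label{t:mats}
If $Ric=2(n+1)g$, then the Lie algebra $\mathfrak g$ of holomorphic vector fields of charge zero on $C$ is the complexification of the Lie algebra of the compact group of automorphisms of $(M,\theta,J)$.
\end{thrm}

\subsection{Proof of Theorem~\ref{main2}}
Suppose first that a) and b) hold. The residue form $\frac{dx}x\wedge dz_1\wedge\dots\wedge dz_n$ is holomorphic and has no zeros on $C$. Its charge $c$ is the sum of the charges of the $z_i$. Applying \eqref{boch} to the corresponding section of $K$ and to its inverse gives $2nc=\varrho$, that is, $c=n+1$. So the real and imaginary parts of the $z_i$ are $2n$ independent eigenfunctions whose eigenvalues add up to $4n(n+1)$. By Theorem~\ref{main1} these eigenvalues are $\lambda_1,\dots,\lambda_{2n}$.

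Conversely, suppose $\lambda_1+\dots+\lambda_{2n}=4n(n+1)$, and take $f_1,\dots,f_n$ as in \eqref{count}. Then $\sum q_j=n+1$ and $q_j>1$. Theorem~\ref{t:charge} gives a), and Proposition~\ref{p:indep} gives $\Phi\not\equiv0$.

The universal cover $\tilde M$ is compact by Myers' theorem. Let $\Gamma$ be the group of deck transformations, and mark the objects belonging to $\tilde M$ with a tilde. The cone $\tilde C$ is simply connected and Ricci-flat. It therefore carries a parallel holomorphic volume form $\Omega$, unique up to a constant and of charge $n+1$. We distinguish two cases.

\emph{Case 1: $\tilde M$ is a weighted sphere.}
The ratio of $dz_0\wedge\dots\wedge dz_n$ and $\Omega$ is a homogeneous function without zeros, hence constant. So the weights satisfy $\sum w_j=n+1$. By Lemma~\ref{l:low} they all equal $1$, and $\tilde M$ is the standard sphere. The group $\Gamma\subset U(n+1)$ is non-trivial and acts freely on it, so there is no invariant linear function. Thus $q_j\ge2$, which forces $n=1$, and $f_1$ is an invariant quadratic form.

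Suppose $f_1=z_0z_1$ in suitable linear coordinates. An element which preserves $f_1$ and exchanges the axes has eigenvalue $1$. So $\Gamma$ consists of matrices $\operatorname{diag}(\zeta,\zeta^{-1})$, and $X=\{xy=z^m\}$ with $m=|\Gamma|$. If instead $f_1=z_0^2$, then the action of $\Gamma$ on $z_0$ by signs is faithful. Hence $\Gamma=\{\pm1\}$ and $X=\{xy=z^2\}$. In both cases b) holds.

\emph{Case 2: $\tilde M$ is not a weighted sphere.}
Then $n\ge2$, since in dimension three an Einstein metric has constant curvature. Let $\mathcal U\subset\Lambda^n\tilde\cA$ be the finite dimensional span of the products $\phi_1\wedge\dots\wedge\phi_n$ of non-constant homogeneous functions of total charge $n+1$. Formula \eqref{W}, with $\Sigma=\Omega^{-1}$ and with $d\phi_1\wedge\dots\wedge d\phi_n$ in place of $\Phi$, defines a linear map
\[
\mathcal U\otimes\C\,\Omega^{-1}\longrightarrow\tilde{\mathfrak g}.
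\]
This map is equivariant under the automorphisms of $\tilde M$, and it is non-zero on $f_1\wedge\dots\wedge f_n\otimes\Omega^{-1}$. By Theorem~\ref{t:mats} its image is a non-zero ideal of a reductive Lie algebra. Hence the image contains a non-zero vector of weight zero for a maximal torus $T$ of the automorphism group.

The source has a basis of weight vectors $\phi_1\wedge\dots\wedge\phi_n\otimes\Omega^{-1}$, where the $\phi_i$ are homogeneous weight vectors of $T$. So one of these, of weight zero, has non-zero image $W$. The field $W$ commutes with $T$, so it lies in the complexified Lie algebra of $T$. It is therefore diagonalizable on each $\tilde\cA_q$ and has a non-zero eigenvalue. Since $\Omega^{-1}$ has no zeros, Proposition~\ref{p:cone} gives $\tilde X=\{xy=G(\phi_1,\dots,\phi_n)\}$.

It remains to see that $\Gamma$ is trivial. Let $\mathfrak m\subset\tilde\cA$ be the ideal of the vertex. Since $n\ge2$, we have $q_j<2$, so the $f_j$ are independent modulo $\mathfrak m^2$. Choose a graded $\Gamma$-invariant complement $V$ of $\mathfrak m^2$ in $\mathfrak m$ which contains the $f_j$. As $\tilde X$ is a singular hypersurface, $\dim V=n+2$, and $\tilde X$ embeds equivariantly in $V^*$. The subspace of $V^*$ fixed by $\Gamma$ has dimension at least $n\ge2$, so it meets $\tilde X$ outside the vertex. But $\Gamma$ acts freely on $\tilde C$. Hence $\Gamma$ is trivial, and b) holds. \qed

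\subsection{Proof of Corollary~\ref{c:stiefel}}
Suppose $M$ is not a weighted sphere. Then $\lambda_1=\dots=\lambda_{2n+1}=2(n+1)$ by Theorem~\ref{main1}. By Theorem~\ref{main2}, $M$ is Sasaki--Einstein and $X=\{xy=G(z)\}$. All the $z_i$ have charge $q_*=\frac{n+1}n$, which is the least positive charge. So $G$ is homogeneous, of some degree $m\ge2$. Since $\dim\cA_{q_*}\ge n+1$, we may assume that $x$ has charge $q_*$. Then $y$ has charge $(m-1)q_*$.

Suppose $m\ge3$, so that $\cA_{q_*}$ is spanned by $x,z_1,\dots,z_n$. For $W\in\mathfrak g$ the functions $Wx$ and $Wz_i$ are linear in $(x,z)$, and $Wy=\beta y+P(x,z)$ for a constant $\beta$ and a polynomial $P$. The polynomial $y\,Wx+x\,Wy-WG$ is a constant multiple of $xy-G$. Comparing the terms which contain $y$ gives $Wx\in\C x$. By Theorem~\ref{t:mats}, the line $\C x$ then has a $\mathfrak g$-invariant complement in $\cA_{q_*}$. This is impossible, because the field $x\,\partial_{z_1}+G_{z_1}\partial_y\in\mathfrak g$ annihilates $x$ and maps $\cA_{q_*}$ onto $\C x$.

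Thus $m=2$. Since the singularity is isolated, $X$ is the cone over the smooth quadric, with its usual grading. The uniqueness of K\"ahler--Einstein metrics \cite{BM} identifies $M$ with the homogeneous Stiefel manifold. \qed

\section{Some examples}\label{s:ex}

We keep the normalization $k_0=2(n+1)$.

The Stiefel manifold $V_2(\mathbb R^{n+2})$ is the link of the quadric cone in $\C^{n+2}$. It is Sasaki--Einstein and is not homeomorphic to a sphere. The coordinates have charge $\frac{n+1}n$, so $\lambda_1=\dots=\lambda_{2n+4}=k_0$ and $\mu_1=\dots=\mu_{2n+4}=2(n+1)+(1+\frac1n)^2$. Hence the constants in Theorem~\ref{main1} and Corollary~\ref{c:riem} are optimal for every $n$.

For $n\ge2$ there are infinitely many other extremal manifolds. Consider the singularities
\[
xy=z_1^{a_1}+\dots+z_n^{a_n},\qquad 2\le a_1\le\dots\le a_n .
\]
By the theorem of Liu, Sano and Tasin \cite{LST} on Brieskorn--Pham singularities, due for $n=2$ to Collins and Sz\'ekelyhidi \cite{CS}, the link carries a Sasaki--Einstein structure with diagonal Reeb flow whenever $\sum_i1/a_i<(n+1)/a_n$. By Theorem~\ref{main2} all these links lie on the threshold.

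Take $a_1=2p$ and $a_2=\dots=a_n=4p-2$, with $p\ge2$. The existence condition holds, and $z_2,\dots,z_n$ have charge $(n+1)/(n+1-\frac1p)$. Therefore
\[
\lambda_{2n-2}\longrightarrow2n=\frac n{n+1}\,k_0\qquad\text{as }p\to\infty .
\]
All the exponents are even, so by Brieskorn's criterion \cite{Br} the link is not homeomorphic to a sphere. Thus no pinching of $\lambda_1,\dots,\lambda_{2n-2}$ implies the conclusion of Theorem~\ref{main1}.

Finally, let $n=2$, and let $a_1<a_2<2a_1$ be coprime. The link is then diffeomorphic to $S^5$. Its contact structure is not the standard one, since by McLean \cite{McL} a normal isolated threefold singularity whose link is the standard contact sphere is smooth. So the contact conclusion fails on the threshold even among manifolds diffeomorphic to the sphere.

\section{Appendix}

For completeness we prove the known auxiliary results used above.

\subsection{The Bochner formulas}
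\begin{proof}[Proof of Lemma~\ref{l:boch}]
Formula \eqref{boch} follows from the trace of \eqref{ricci} and an integration by parts. The Ricci identity for $\nabla''u$ gives
\[
\nabla_{\bar\beta}\Box u=-\nabla_\alpha\nabla_{\bar\alpha}\nabla_{\bar\beta}u+(\Theta_{\alpha\bar\beta}+R_{\alpha\bar\beta})\nabla_{\bar\alpha}u .
\]
Pairing with $\nabla_{\bar\beta}u$ and integrating, we get
\[
\int_M|\Box u|^2\ge\int_M|\nabla''\nabla''u|^2+\kappa\int_M|\nabla''u|^2 .
\]
Hence every non-zero eigenvalue of $\Box$ on sections of charge $c$ is at least $\kappa$. On such sections $2\Box$ agrees with $\nabla^*\nabla-c^2-\Theta_{\alpha\bar\alpha}$, where $\nabla^*\nabla$ includes the Reeb direction. This operator is elliptic, self-adjoint and invariant under the Reeb flow. So the sections of charge $c$ have an orthonormal basis of eigensections of $\Box$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:low}]
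On functions of charge $q$ we have $\triangle=2\Box+2nq$, and Lemma~\ref{l:boch} applies with $\kappa=2(n+1+q)$ when $q>-n-1$.

If $f\in\cA_q$ is not constant, then $\triangle f=2nqf$, so $q>0$. Moreover $\Box\bar f=2nq\bar f$. For $q<n+1$ the lemma gives $2nq\ge2(n+1-q)$, that is, $q\ge1$. If $q=1$, then the Laplacian of $h$ has the eigenvalue $2n+1$. By Obata's theorem the cone is then the flat $\C^{n+1}\setminus\{0\}$. This proves a).

For b) we may assume $q\ge0$, after conjugation. If $\Box f\ne0$, then $\frac12(\lambda-2nq)\ge2(n+1+q)$, so $\lambda\ge4(n+1)$. Hence $f$ is a CR function, and b) follows from a).
\end{proof}

\subsection{Nilpotent vector fields}
The next lemma is a Sasakian version of the vanishing of Futaki type characters on nilpotent fields, cf. \cite{Ma}. We put $d^c=i(\bar\partial-\partial)$, so that $\theta=d^c\log r$.

\begin{lemma}\label{l:nil}
Let $W$ be a holomorphic vector field of charge zero which acts nilpotently on each $\cA_q$. Then $\int_MW(\log r^2)=0$.
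\end{lemma}

\begin{proof}
After multiplying $W$ by a constant, it suffices to treat the real part. The flow $\psi_t$ of $W+\bar W$ commutes with the dilations and with the Reeb flow. It is therefore complete, and it descends to $M=C/\mathbb R_+$. The function $\varphi_t=\log(r\circ\psi_t/r)$ is a $\xi$-invariant function on $M$, and $\theta_t=\psi_t^*\theta=\theta+d^c\varphi_t$. Consider the Monge--Amp\`ere energy
\[
\mathcal E(t)=\frac1{n+1}\sum_{k=0}^n\int_M\varphi_t\;\theta\wedge(d\theta)^k\wedge(d\theta_t)^{n-k}.
\]
The top degree forms in this sum are positive and have the same total mass, so $|\mathcal E(t)|\le\mathrm{const}\cdot\sup|\varphi_t|$. Integration by parts and $\dot\varphi_t=\psi_t^*\dot\varphi_0$ give
\[
\mathcal E'(t)=\int_M\dot\varphi_t\;\theta_t\wedge(d\theta_t)^n=\int_M\dot\varphi_0\;\theta\wedge(d\theta)^n,\qquad \dot\varphi_0=\operatorname{Re}W(\log r^2).
\]

Let $y_j\in\cA_{w_j}$, $w_j>0$, generate $\cA$. Then $r$ is comparable to $\max_j|y_j|^{1/w_j}$. Each $y_j\circ\psi_t=e^{tW}y_j$ is a polynomial in $t$ with coefficients in $\cA_{w_j}$. Applying this to $t$ and to $-t$ gives $\sup|\varphi_t|=O(\log|t|)$ as $|t|\to\infty$. Since $\mathcal E$ is linear in $t$, it vanishes.
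\end{proof}

\subsection{The contact structure of a weighted sphere}
\begin{lemma}\label{l:contact}
A weighted sphere is contactomorphic to the standard sphere.
\end{lemma}

\begin{proof}
Define $r_0>0$ on $\C^{n+1}\setminus\{0\}$ by $\sum r_0^{-2w_j}|z_j|^2=1$. Then $r_0/r$ is invariant under the dilations and the Reeb flow. The form $\theta_0=d^c\log r_0$ descends to $C/\mathbb R_+\cong\{r_0=1\}$, where it defines the standard contact structure of the unit sphere. Both $\theta$ and $\theta_0$ equal $1$ on $\xi$. Their differentials are positive $(1,1)$-forms for the same complex structure transverse to $\xi$. So all the forms $(1-t)\theta+t\theta_0$, $0\le t\le1$, are contact forms, and Gray's stability theorem applies.
\end{proof}

\end{document}
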